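\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\dd{\mathrm{d}}
\def\ra{\longrightarrow}
\def\la{\longleftarrow}
\def\Ch{\mathsf{Chains}}
\def\Sm{\mathsf{SmoothChains}}
\def\Cur{\mathsf{Currents}}

\begin{document}
\title{\bf Mean Values and the Formality\\ of Little Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kontsevich's theorem that the chain operad of little
$d$-discs is formal, for all $d$ and over any field of characteristic zero.
The forms $\dd\log(z_i-z_j)$ are not compatible with the insertion of one
configuration of discs into another. By the mean value property of holomorphic
functions, they become strictly compatible after averaging over rotations of
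the inserted configuration. This observation works in $\C\times\R^{d-2}$ as
well as in $\C$. It replaces compactifications, graph complexes, associators
and additivity theorems.
\end{abstract}

\section{Introduction}

In 1969 V.~Arnold [A] showed that the algebra generated by the forms
$\dd\log(z_i-z_j)$ maps isomorphically to the cohomology of the configuration
space of the plane. Thus each configuration space, taken separately, is formal.
Thirty years later D.~Tamarkin [T] proved that the operad of chains of little
$2$-discs, which ties these spaces together, is formal too. M.~Kontsevich
([K1], Theorem 2) extended this to all dimensions, with real coefficients, and
explained its role in deformation quantization. All the proofs of his theorem
known to us use much more machinery than Arnold's argument does.

It is easy to see where Arnold's argument stops. Insert a configuration of discs
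with centers $z'_i$ into a disc with center $z_a$ and radius $r_a$, and let $z_j$
be the center of a disc outside. One of Arnold's forms becomes
$\dd\log(z_a+r_az'_i-z_j)$, whereas the homology operad asks for
$\dd\log(z_a-z_j)$. The usual remedy is to let $r_a$ tend to zero, and then one
has to compactify or to regularize. We keep $r_a$ as it is and rotate the inserted
configuration. The function $z_a+tr_az'_i-z_j$ has no zeros for $|t|\le1$, hence
\begin{equation}\label{idea}
\mathop{\rm average}_{|t|=1}\ \dd\log(z_a+tr_az'_i-z_j)=\dd\log(z_a-z_j).
\end{equation}
A rotation-invariant current therefore does not distinguish the two forms.

For $\R^d=\C\times\R^{d-2}$ the proof goes as follows.

\medskip
\noindent STEP 1) Chains are replaced by currents invariant under rotations
of $\C$.

\noindent STEP 2) We take polynomials in logarithmic forms with coefficients in
smooth forms depending on the projections of the discs to $\R^{d-2}$. The factor
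$\dd\log(z_i-z_j)$ is permitted only where the projections of discs $i$ and $j$
meet. The dual complexes form an operad $Q$, graded by the number of logarithms.

\noindent STEP 3) By the mean value property, invariant currents map to $Q$ by a
morphism of operads.

\noindent STEP 4) By the Poincar\'e lemma this morphism is a quasi-isomorphism,
and the part of $Q$ with $w$ logarithms has homology only in degree $w(d-1)$.
An operad with such a grading is formal.
\medskip

The idea of splitting off a plane and taking the grading from it is due to
P.~Boavida de Brito and G.~Horel [BH]. For $d=2$, Arnold's forms are the basis
of the proofs by logarithmic geometry in [V] and [DPP]. What we believe to be
new is the averaging, together with the complex of Step 2. A fuller comparison
follows the statement of the theorem in 3.1.

Here is the plan of the text.

\noindent Section 2: conventions, a standard formality criterion, and the three
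classical facts (F1)--(F3) which we use without proof.

\noindent Section 3: the theorem, and its proof over $\C$.

\noindent Section 4: the passage to $\Q$ and $\R$. It uses one more general fact
(F4), on minimal models.

\section{Operads of chains and of currents}

\subsection{Operads, quasi-isomorphisms and weights}

As for the little discs operad in [K1], our operads have nothing in arity $0$ and
only the identity (or its multiples) in arity $1$. So an operad is given by
components $P(I)$, functorial in bijections of finite sets $I$ with $|I|\ge2$,
and by associative compositions
$$\circ_a:P(I)\otimes P(J)\ra P(K),\qquad a\in I,\quad
K=(I\setminus\{a\})\sqcup J.$$
The letters $I,J,K,a$ keep this meaning throughout, and $i\mapsto\bar\imath$
denotes the map $K\to I$ which collapses $J$ to $a$. Chains are graded
homologically. The Koszul sign rule is understood in all tensor products and
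pairings.

An operad of complexes is \emph{formal} if a chain of quasi-isomorphisms of
operads joins it to its homology. The following criterion is a standard form of
the principle that purity implies formality (compare [Su], [GNPR], [P]).

\begin{lemma}\label{pure}
Let $Q$ be an operad of complexes, and let $Q_w\subset Q$, $w\ge0$, be
subcomplexes stable under bijections, with $Q_v\circ_aQ_w\subset Q_{v+w}$.
Suppose that $\bigoplus_wQ_w\to Q$ is a quasi-isomorphism and that, for some
integer $e$, the homology of each $Q_w$ lies in degree $ew$. Then $Q$ is formal.
\end{lemma}

\begin{proof}
Let $T_w\subset Q_w$ consist of the cycles of degree $ew$ and of everything in
higher degrees. Then $T=\bigoplus_wT_w$ is an operad and $T\to Q$ is a
quasi-isomorphism. Send a cycle of degree $ew$ in $T_w$ to its class, and the
higher degrees to zero. This is a quasi-isomorphism $T\to H_*(Q)$. It respects
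compositions, because a composite lies in the lowest degree allowed by its weight
only if both factors do.
\end{proof}

\subsection{Little discs}

A point of $C_d(I)$ is a family $(D_i)_{i\in I}$ of disjoint closed discs in the
unit disc of $\R^d$. To form $x\circ_ax'$ one replaces the disc $D_a$ of $x$ by
the image of $x'$ under the dilation and translation taking the unit disc to
$D_a$. We work with the suboperad $C\subset C_d$ of configurations lying in the
\emph{open} unit disc. Each $C(I)$ is an open subset of a Euclidean space.
Halving the radii shows that $C(I)\to C_d(I)$ is a homotopy equivalence.

Choose an order on $I$. A graph with vertex set $I$ is an \emph{increasing
forest} if every vertex is joined to at most one smaller vertex. Such a graph
has no cycles. Given elements $\alpha_{ij}$ of a graded commutative algebra, we
write $\alpha_F$ for the product, in lexicographic order, of the $\alpha_{ij}$
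over the edges $ij$ of $F$, $i<j$.

\medskip
\noindent{\bf (F1)} (Arnold [A], F.~Cohen [C].) \emph{Let $d\ge2$, and let
$\alpha_{ij}\in H^{d-1}(C(I);\C)$ be the pullback of a non-zero class on
$C(\{i,j\})\simeq S^{d-1}$. The products $\alpha_F$, where $F$ runs over increasing
forests, form a basis of $H^*(C(I);\C)$. Likewise the products $\omega_F$ form a
basis of Arnold's algebra $A(I)$, the graded commutative $\C$-algebra with
generators $\omega_{ij}=\omega_{ji}$ $(i\ne j)$ of degree $1$ and relations}
\begin{equation}\label{arnold}
(\omega_{ij}-\omega_{ik})(\omega_{jk}-\omega_{ik})=0\qquad
(i,j,k\ \text{distinct}).
\end{equation}

Up to sign, relation (\ref{arnold}) does not depend on the order of $i,j,k$.
It holds for the forms $\dd\log(z_i-z_j)$, since the two factors are then
$\dd\log u$ and $\dd\log(1-u)$ with $u=(z_i-z_j)/(z_i-z_k)$.

\subsection{Currents}

Let $\Omega(X)$ be the Fr\'echet complex of smooth complex-valued forms on a
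manifold $X$. We denote continuous duals by $E^\vee$, and put
$\Cur(X)=\Omega(X)^\vee$. These are the currents with compact support. They can be
pushed forward by smooth maps. They also have an external product $c\times c'$:
one pairs a form on $X\times X'$ with one of the two currents, obtaining a smooth
form in the remaining variable, and then with the other one. The order does not
matter [dR]. Thus $\Cur$ takes operads of manifolds to operads of complexes.

By $\Ch$ we mean the cubical singular chains of [K1], 2.2, and by $\Sm$ the
subcomplex spanned by smooth cubes.

\medskip
\noindent{\bf (F2)} (De Rham's theorem; see [dR], and [GNPR], 2.4 for cubical
chains.) \emph{Inclusion and integration are natural quasi-isomorphisms
$$\Ch(X)\otimes\C\la\Sm(X)\otimes\C\ra\Cur(X),$$
compatible with external products.}

\medskip
\noindent{\bf (F3)} (A consequence of the open mapping and Hahn--Banach theorems;
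see [Se].) \emph{If a complex $E$ of Fr\'echet spaces has finite-dimensional
cohomology, then $H_q(E^\vee)$ is naturally the dual of $H^q(E)$.}

\section{Formality of the chain operad}

\subsection{The theorem and its earlier proofs}

\begin{theorem}\label{main}
For every $d\ge0$ and every field $\Bbbk$ of characteristic zero, in particular
for $\Bbbk=\R$, the operad $\Ch(C_d)\otimes\Bbbk$ is formal.
\end{theorem}

The argument sketched in [K1] was completed by Lambrechts and Voli\'c [LV].
It uses Fulton--MacPherson compactifications, fiber integration of semi-algebraic
forms, vanishing lemmas for these integrals, and the cohomology of a complex of
graphs. Fresse and Willwacher [FW] treat $d\ge3$ by obstruction theory, again
through graph complexes.

For $d=2$, Tamarkin [T] starts from a Drinfeld associator. Petersen [P] starts
from Drinfeld's theorem that the Grothendieck--Teichm\"uller group maps onto
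$\Q^\times$. Boavida de Brito and Horel [BH] carry Petersen's argument to all $d$
by a completed version of the additivity theorem for configuration categories.
Their proof is the closest to ours in strategy. The work done there by Drinfeld's
theorem and by additivity is done here by Lemmas \ref{mean} and \ref{coh}.

Vaintrob [V] and Dupont, Panzer and Pym [DPP] make Arnold's forms compatible with
compositions, for $d=2$, by passing to operads of logarithmic schemes.
Lindstr\"om [L] constructs logarithmic models in even dimensions. Currents were
used to prove the formality of operads of compact K\"ahler manifolds in [GNPR].

Several of these papers also prove a refinement which respects the cup product.
It is not part of the theorem in [K1], and we make no claim about it.

\subsection{The quasi-isomorphisms to be constructed}

For $d\le1$ the components of $C_d(I)$ are contractible, so the projection of
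chains to $H_0$ proves the theorem. From now on $d\ge2$. We put $m=d-2$ and
$\R^d=\C\times\R^m$. The disc $D_i$ has center $(z_i,y_i)$ and radius $r_i$.

The circle $S^1=\{|t|=1\}$ acts on $C(I)$ by $z_i\mapsto tz_i$, and
$t(x\circ_ax')=tx\circ_atx'$. Hence the invariant currents form a suboperad
$\Cur(C)^{S^1}$. Averaging is a chain projection onto it, and induces the identity
on the homology of $\Cur(C)$ because the circle is connected. So the first three
arrows in
\begin{equation}\label{zigzag}
\begin{gathered}
\Ch(C_d)\otimes\C\la\Sm(C)\otimes\C\ra\Cur(C),\\
\Cur(C)\la\Cur(C)^{S^1}\stackrel{\rho^\vee}{\ra}Q
\end{gathered}
\end{equation}
are quasi-isomorphisms of operads. We define $Q$ and $\rho^\vee$ in 3.3 and 3.4,
and show in 3.5 that $\rho^\vee$ is a morphism of operads. In 3.6 we show that it
is a quasi-isomorphism and that Lemma \ref{pure} applies to $Q$.

\subsection{Logarithmic forms}

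Let $R(I)=\C[\ell_i,\dd\ell_i]_{i\in I}$ be the algebra of polynomial differential
forms in variables $\ell_i$, which will stand for $\log r_i$. Put
$$L(I)=R(I)\otimes A(I),\qquad\dd\omega_{ij}=0.$$
Give each of $\ell_i$, $\dd\ell_i$, $\omega_{ij}$ \emph{weight} $1$. The part
$L_w(I)$ of weight $w$ is a finite-dimensional subcomplex. For a graph $G$ on $I$,
let $L[G]\subset L(I)$ be the differential subalgebra generated by $R(I)$ and by
the $\omega_{ij}$ for the edges $ij$ of $G$.

Define a homomorphism of differential algebras $\Delta_a:L(K)\to L(I)\otimes L(J)$,
preserving weights, by the following formulas. Primes mark the second factor.
\begin{equation}\label{delta}
\Delta_a\ell_i=\begin{cases}\ell_a+\ell'_i&i\in J,\\ \ell_i&\text{otherwise},
\end{cases}\qquad
\Delta_a\omega_{ij}=\begin{cases}\dd\ell_a+\omega'_{ij}&i,j\in J,\\
\omega_{\bar\imath\bar\jmath}&\text{otherwise}.\end{cases}
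\end{equation}
Let us check (\ref{arnold}). If $i,j,k\in J$, the terms $\dd\ell_a$ cancel and we
get a relation of $A(J)$. If exactly two indices, say $i$ and $j$, lie in $J$, the
second factor goes to zero. In the remaining cases we get a relation of $A(I)$.

The maps $\Delta_a$ are coassociative. Indeed, apply them in any order along a
rooted tree. Then $\ell_i$ goes to the sum of the $\ell$'s on the path from the root
to the leaf $i$. The element $\omega_{ij}$ goes to the corresponding $\omega$ at the
vertex where the paths to $i$ and $j$ separate, plus the sum of the $\dd\ell$'s on
their common part. So $L$ is a cooperad. (Formulas (\ref{delta}) come from the
cohomology of framed little discs [G], with the framing classes made exact;
compare [V].)

\subsection{Shadows and admissible forms}

We regard a point $(y,r)$ of $\widehat Y=\R^m\times\R_{>0}$ as the closed ball in
$\R^m$ with center $y$ and radius $r$. Let $Y\subset\widehat Y$ be given by
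$|y|+r<1$. The manifolds $Y^I$ form an operad of balls which may overlap: for
$i\in J$ the $i$-th ball of $s\circ_as'$ is $(y_a+r_ay'_i,r_ar'_i)$, and the other
balls are those of $s$. The \emph{shadow} of the disc $D_i$ is the ball $(y_i,r_i)$.
Taking shadows is a morphism of operads $p:C(I)\to Y^I$.

For $s\in\widehat Y^I$ let $G(s)$ be the graph in which $i\ne j$ are joined when
their balls meet, that is, when $|y_i-y_j|\le r_i+r_j$. For $d=2$ it is always
the complete graph. We need three properties.
\begin{itemize}
\item[(a)] $G(\tilde s)\subset G(s)$ for all $\tilde s$ close to $s$, because the
balls are closed.
\item[(b)] Let $s\in Y^I$, $s'\in Y^J$, and let $ij$ be an edge of $G(s\circ_as')$.
If $i,j\in J$, it is an edge of $G(s')$. Otherwise $\bar\imath\bar\jmath$ is an edge
of $G(s)$, because the inserted balls lie in the $a$-th ball of $s$.
\item[(c)] If $x\in C(I)$ and $ij$ is an edge of $G(p(x))$, then $z_i\ne z_j$,
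because $D_i$ and $D_j$ are disjoint.
\end{itemize}

Put $W(I)=\Omega(Y^I)\otimes L(I)$. Its elements are forms on $Y^I$ whose
coefficients are smooth functions with values in $L(I)$.

\begin{definition}
A form $\beta\in W(I)$ is admissible if, at every point $s$, its coefficients
belong to $L[G(s)]$. The algebra of admissible forms is denoted by $B(I)$.
\end{definition}

By (a), an admissible form has coefficients in $L[G(s)]$ on a whole neighborhood
of $s$. Hence $B(I)$ is a subcomplex. It is the direct sum of its parts $B_w(I)$ of
weight $w$, and $B_w(I)$ is closed in the Fr\'echet space
$W_w(I)=\Omega(Y^I)\otimes L_w(I)$.

\begin{definition}
$Q_w(I)=B_w(I)^\vee$ and $Q(I)=\prod_{w\ge0}Q_w(I)$.
\end{definition}

For $\beta\in W(K)$ we denote by
$\Delta_a\beta\in\Omega(Y^I\times Y^J)\otimes L(I)\otimes L(J)$ the result of
pulling back along $\circ_a$ and applying (\ref{delta}) to the coefficients.

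\begin{lemma}\label{operad}
The formula
$\langle\phi\circ_a\psi,\beta\rangle=\langle\phi\times\psi,\Delta_a\beta\rangle$,
in which $\phi\in Q(I)$ and $\psi\in Q(J)$ are extended in any way to functionals on
$W$ continuous in each weight, makes $Q$ an operad with
$Q_v\circ_aQ_w\subset Q_{v+w}$.
\end{lemma}

\begin{proof}
The same formula makes the complexes
$\prod_wW_w(I)^\vee=\prod_w\Cur(Y^I)\otimes L_w(I)^\vee$ an operad, since the $Y^I$
form an operad and $L$ is a cooperad. By the Hahn--Banach theorem, $Q$ is the
quotient by the annihilator of $B$. We must show that this annihilator is an ideal.

If $\beta$ is admissible, then by (b) the coefficients of $\Delta_a\beta$ at
$(s,s')$ lie in $L[G(s)]\otimes L[G(s')]$. So pairing $\Delta_a\beta$ with any
functional in one variable leaves an admissible form in the other variable.
Therefore $\langle\phi\times\psi,\Delta_a\beta\rangle=0$ as soon as $\phi$ or $\psi$
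annihilates $B$.
\end{proof}

An admissible form $\beta$ gives an ordinary form $\rho(\beta)$ on $C(I)$: pull it
back by $p$ and substitute
$$\ell_i\mapsto\log r_i,\qquad\omega_{ij}\mapsto\dd\log(z_i-z_j).$$
At first this is defined on the dense open set where the $z_i$ are distinct. But
near any $x\in C(I)$ only the edges of $G(p(x))$ are needed to write $\beta$, and by
(c) they produce no poles. Thus
$$\rho:B(I)\ra\Omega(C(I))$$
is a homomorphism of differential algebras, continuous in each weight. The value
of $\rho(\beta)$ at $x$ is a linear function of the value of $\beta$ at $p(x)$.
The transpose of $\rho$ is the map $\rho^\vee:\Cur(C(I))\to Q(I)$ used in
(\ref{zigzag}).

\subsection{The mean value property}

For $t\in S^1$ define $\mu_t:C(I)\times C(J)\to C(K)$ by
$\mu_t(x,x')=x\circ_atx'$. We write $\rho\otimes\rho$ for the operation $\rho$
performed in both variables. The next lemma is the general form of (\ref{idea}).

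\begin{lemma}\label{mean}
For every $\beta\in B(K)$ one has
$$\mathop{\rm average}_{|t|=1}\ \mu_t^*\rho(\beta)=(\rho\otimes\rho)(\Delta_a\beta).$$
\end{lemma}

\begin{proof}
For a complex parameter $t$ with $|t|\le1$, define functions on $C(I)\times C(J)$ by
$z_i^t=z_a+tr_az'_i$ for $i\in J$ and $z_i^t=z_i$ for $i\in I\setminus\{a\}$. Put
$$f^t_{ij}=\begin{cases}r_a(z'_i-z'_j)&i,j\in J,\\ z_i^t-z_j^t&\text{otherwise}.
\end{cases}$$
Let $\beta_t$ be defined in the same way as $\mu_1^*\rho(\beta)$, except that
$\omega_{ij}$ is replaced by $\dd\log f^t_{ij}$. For $t\ne0$ we have
$\dd\log f_{ij}^t=\dd\log(z_i^t-z_j^t)$ for all pairs, while
$\dd\log f^0_{ij}$ is obtained by substitution from $\Delta_a\omega_{ij}$.
So relations (\ref{arnold}) hold, and each $\beta_t$ is well defined on a dense open
set. Rotations change neither shadows nor radii, hence
$$\beta_t=\mu_t^*\rho(\beta)\quad\text{for }|t|=1,\qquad\quad
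\beta_0=(\rho\otimes\rho)(\Delta_a\beta).$$

Fix a point $(x,x')$. By (a), near this point $\beta_t$ can be written using only
the edges $ij$ of $G(p(x\circ_ax'))$. We claim that for such an edge
$f^t_{ij}(x,x')\ne0$ whenever $|t|\le1$.

If both indices, or neither, lie in $J$, then $f_{ij}^t$ does not depend on $t$ and
the claim is (c). Let $i\in J$ and $j\notin J$, and choose a point $y$ common to the
shadows of the discs $D_i$ and $D_j$ of $x\circ_ax'$. Then
$$(z_j,y)\in D_j,\qquad(z_a+r_az'_i,y)\in D_i\subset D_a.$$
The slice of $D_a$ over $y$ is a round disc in $\C$ centered at $z_a$. So
$(z_a+tr_az'_i,y)\in D_a$ for all $|t|\le1$. Since $D_a$ and $D_j$ are disjoint,
$z_i^t\ne z_j$, as claimed.

Thus $\beta_t$ is smooth in $(t,x,x')$ and holomorphic in $t$ for $|t|\le1$. Its
average over the circle is its value at the center.
\end{proof}

\begin{lemma}\label{morphism}
The map $\rho^\vee:\Cur(C)^{S^1}\to Q$ is a morphism of operads.
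\end{lemma}

\begin{proof}
It is a chain map and commutes with bijections. Let $c$ and $c'$ be invariant
currents on $C(I)$ and $C(J)$, and let $\beta\in B(K)$. Since $c'$ is invariant,
$\langle c\times c',\mu_t^*\rho(\beta)\rangle$ does not depend on $t\in S^1$.
By Lemma \ref{mean},
$$\langle c\circ_ac',\rho(\beta)\rangle
=\langle c\times c',(\rho\otimes\rho)(\Delta_a\beta)\rangle
=\langle\rho^\vee c\circ_a\rho^\vee c',\beta\rangle.$$
For the last equality, pair first in the second variable and then in the first.
This is legitimate because $\Delta_a\beta$ is admissible in each variable, and
$\rho$ in the first variable, being pointwise linear, commutes with pairing in the
second.
\end{proof}

\subsection{Forests and the cohomology of admissible forms}

Operad compositions play no role in this subsection. We fix an ordered set $I$
with $n$ elements and drop it from the notation.

\begin{lemma}\label{coh}
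The map $\rho:B\to\Omega(C(I))$ is a quasi-isomorphism. The cohomology of $B_w$ is
finite-dimensional, lies in degree $w(d-1)$, and vanishes for $w\ge n$.
\end{lemma}

\begin{proof}
Let $\widehat B$ be the complex of admissible forms on $\widehat Y^I$, defined in the
same way as $B$. For an increasing forest $F$, let
$\Omega_F\subset\Omega(\widehat Y^I)$ be the subcomplex of forms vanishing on the open
set $\{s\mid F\not\subset G(s)\}$. Put
$$\mathsf{Forests}=\bigoplus_F\Omega_F\otimes R\,\omega_F\ \subset\ \widehat B.$$
Suppose that $h_\theta$, $0\le\theta\le1$, is a smooth homotopy with
$G(h_\theta(s))\subset G(s)$ for all $s$ and $\theta$. Then the pullbacks $h^*_\theta$
and the usual homotopy operator
$\beta\mapsto\int_0^1\iota_{\partial/\partial\theta}h^*\beta\,\dd\theta$ preserve
weights, admissibility and each $\Omega_F$. Indeed, their values at $s$ depend
linearly on the values of $\beta$ at the points $h_\theta(s)$. We use this twice.

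\smallskip
1) \emph{The restriction $\widehat B\to B$ is a homotopy equivalence.}
Divide all centers and radii by $1+\sum_i(|y_i|^2+r_i)$. This maps $\widehat Y^I$ into
$Y^I$. The linear homotopy from this map to the identity preserves $Y^I$ and does
not change the graph.

\smallskip
2) \emph{The inclusion $\mathsf{Forests}\to\widehat B$ is a homotopy equivalence.}
Let $h$ keep the centers and replace all radii by
$\varepsilon=(n\sum_ir_i^{-1})^{-1}$. If $i$ and $j$ lie in one component of
$G(h(s))$, then $|y_i-y_j|\le2n\varepsilon\le r_i+r_j$. So the vertices of each
component span a complete subgraph of $G(s)$. Using Arnold's basis in each
component, we get
$$L[G(h(s))]\subset\bigoplus_{F\subset G(s)}R\,\omega_F.$$
This says that $h^*$ maps $\widehat B$ into $\mathsf{Forests}$. The linear homotopy
from the identity to $h$ only decreases radii, so its homotopy operator preserves
both complexes. Hence $h^*$ is a homotopy inverse to the inclusion.

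\smallskip
3) \emph{The cohomology of $\Omega_F$.}
Let $F$ have $w$ edges. Take as coordinates on $\widehat Y^I$ the radii, one center
from each component of $F$, and the vectors
$$u_{ij}=\frac{y_i-y_j}{r_i+r_j}\in\R^m$$
for the edges $ij$ of $F$, $i<j$. Then $\widehat Y^I=V\times(\R^m)^w$ with $V$ convex,
and $\Omega_F$ consists of the forms supported in $V\times Z$, where $Z$ is the
product of $w$ closed unit balls. Contracting $V$ to a point, we are left with forms
on $\R^{mw}$ supported in $Z$. For any $N\ge1$, their inclusion into the forms
supported in $NZ$ is a homotopy equivalence, by pullback along dilations with
factors between $1$ and $N$. The union over $N$ is the complex of compactly
supported forms on $\R^{mw}$.

Choose an $m$-form $\tau$ on $\R^m$ with integral $1$ and support in the unit ball
($\tau=1$ if $m=0$), and put $\tau_{ij}=u_{ij}^*\tau$. By the Poincar\'e lemma with
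compact supports, $H^*(\Omega_F)$ is one-dimensional and is spanned by $\tau_F$.

\smallskip
4) \emph{Comparison with little discs.}
The cohomology of $R$ consists of the constants. By 1)--3), the forms
$\tau_F\omega_F$ give a basis of $H^*(B)$. If $F$ has $w$ edges, then $w<n$, and this
form has weight $w$ and degree $w(m+1)=w(d-1)$.

Up to sign, $\rho(\tau_F\omega_F)$ is the product over the edges of $F$ of the closed
forms $\rho(\tau_{ij}\omega_{ij})$, each pulled back from $C(\{i,j\})$. In the latter
space consider the sphere of configurations with radii $1/4$ and centers $\pm v/2$,
where $v=(z,y)\in S^{d-1}$. Integrating first over the circles $y=\rm const$, we find
$$\int_{S^{d-1}}\rho(\tau_{ij}\omega_{ij})=\int_{S^{d-1}}\tau(2y)\wedge\frac{\dd z}{z}
=\pm2\pi\sqrt{-1}\ne0,$$
where $\tau(2y)$ is the pullback of $\tau$ by $y\mapsto2y$. By (F1), the map $\rho$
takes a basis of cohomology to a basis.
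\end{proof}

(For $d=3$, the form $\tau\wedge\dd z/z$ is a smoothed version of the propagator
behind the Kontsevich integral for knots [K2].)

By Lemmas \ref{morphism} and \ref{coh} and by (F3), the last arrow of (\ref{zigzag})
is a quasi-isomorphism of operads. Moreover, $Q_w(I)$ has homology only in degree
$w(d-1)$ and only for $w<|I|$. In particular $\bigoplus_wQ_w\to Q$ is a
quasi-isomorphism. By Lemma \ref{pure} the operad $Q$ is formal. This proves
Theorem \ref{main} for $\Bbbk=\C$.

\section{Real and rational coefficients}

For operads with homology of finite type, formality does not depend on the ground
field of characteristic zero. This is proved in [GNPR], following Sullivan's
theorem for algebras [Su]. We include a short proof of the case we need. It is the
infinitesimal version of their argument with grading automorphisms.

\medskip
\noindent{\bf (F4)} (Markl [M]; see also [GNPR], Section 4.) \emph{In characteristic
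zero, every operad of complexes $P$ as in 2.1 has a minimal model. This is a
quasi-isomorphism $M\to P$, where $M$ is free as a graded operad on generators of
arity $\ge2$ and has decomposable differential. Quasi-isomorphic operads have
isomorphic minimal models.}
\medskip

The model is built by induction on the arity $n$. The new generators are the homology
of the cone of the map, in arity $n$, from the part already built to $P$. So if all
$H_*(P(I))$ are finite-dimensional, then so are all $M(I)$. If $P$ has an additional
grading, the construction can be carried out compatibly with it.

\begin{lemma}\label{descent}
Let $P$ be an operad of complexes over $\Q$, in non-negative degrees, with all
$H_*(P(I))$ finite-dimensional. If $P\otimes\C$ is formal, then so is $P$.
\end{lemma}

\begin{proof}
Let $M$ be a minimal model of $P$. Then $M\otimes\C$ is isomorphic to a minimal model
of $H_*(P)\otimes\C$. The latter operad has an additional grading in which $H_q$ has
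weight $q$, so $M\otimes\C$ has one too. Multiplication by the weight is a derivation
$\delta$ of $M\otimes\C$. It commutes with the differential and with bijections, and
acts on $H_q$ as multiplication by $q$.

Choose a $\Q$-linear map $\lambda:\C\to\Q$ with $\lambda(1)=1$. Then
$\delta_0=(1\otimes\lambda)\circ\delta|_M$ is a derivation of $M$ with the same
properties, because $1\otimes\lambda$ commutes with the differential, with bijections,
and with composition with elements of $M$. Let $M_w$ be the generalized eigenspace of
$\delta_0$ for the integer $w\ge0$. As $M(I)$ is finite-dimensional, $M_w(I)$ is a
direct summand of this complex, and its homology is $H_w(M(I))$. The Leibniz rule
gives $M_v\circ_aM_w\subset M_{v+w}$. Now apply Lemma \ref{pure} with $e=1$.
\end{proof}

By Section 3 and Lemma \ref{descent}, the operad $\Ch(C_d)\otimes\Q$ is formal.
Extension of scalars to $\Bbbk$ completes the proof of Theorem \ref{main}. \qed

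\bigskip
\noindent{\bf Mathematics Subject Classification (2020):} 18M75, 55P48, 55R80.\\
{\bf Keywords:} little discs operads, formality, logarithmic forms, currents.

\end{document}
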